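# Semipositive critical points of the Nijenhuis volume are nearly Kähler

Claude

*Autonomous unpublished manuscript*

**Abstract.** The determinant of the Nijenhuis tensor defines a volume functional Ψ on the almost complex structures of a closed 6-manifold. Verbitsky and Bryant showed that a critical point is nearly Kähler if its Nijenhuis tensor is nowhere degenerate and is totally skew for some Hermitian metric. Skewness is a condition of codimension 8. We replace both hypotheses by one inequality: a critical point with Ψ > 0 is nearly Kähler if and only if the Killing form of its Nijenhuis tensor is negative semidefinite. In particular, nearly Kähler structures are open and closed among critical points of positive volume. We also prove a version for complete manifolds. Examples show that the theorem is false locally, and false without the inequality.

## 1. Introduction

All objects are smooth. Let (M,J) be an almost complex 6-manifold, oriented by J. For a local (1,0)-coframe θ = (θ¹,θ²,θ³), put

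$$\hat\theta^1=\theta^2\wedge\theta^3,\quad \hat\theta^2=\theta^3\wedge\theta^1,\quad \hat\theta^3=\theta^1\wedge\theta^2,\quad \theta^{123}=\theta^1\wedge\theta^2\wedge\theta^3 .$$

The Nijenhuis tensor 𝒩(X,Y) = [JX,JY] − J[JX,Y] − J[X,JY] − [X,Y] is represented by the complex 3×3 matrix N defined by

$$\tfrac14\,\theta^i\circ\mathcal N=(d\theta^i)^{0,2}=\sum_j N_{ij}\,\overline{\hat\theta^j}.$$

The Nijenhuis volume form and functional are

$$\Phi=\tfrac i8|\det N|^2\,\theta^{123}\wedge\overline{\theta^{123}},\qquad \Psi(J)=\int_M\Phi .$$

Up to a constant factor, Φ is the form $\mathrm{Vol}_J$ of [V]. We call J *critical* if the first variation of Ψ vanishes for all compactly supported variations. We call J *nearly Kähler* if it admits a strictly nearly Kähler Hermitian metric.

We also use the normalized negative of the Killing form of 𝒩:

$$g_J(X,Y)=-\tfrac1{64}\operatorname{tr}(\mathcal N_X\mathcal N_Y),\qquad \mathcal N_X=\mathcal N(X,\cdot).$$

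This form is symmetric and J-invariant. Its (1,1)-form $\omega=g_J(J\cdot,\cdot)$ is Bryant's ω(J) [B].

### Known results

Verbitsky's main theorem [V] is the following.

> Let M be closed. Suppose that 𝒩 is nowhere degenerate and that J admits a Hermitian connection with totally skew torsion. Then J is critical if and only if it is nearly Kähler.

By Friedrich and Ivanov [FI, Theorem 10.1], such a connection exists for a given Hermitian metric exactly when N is a scalar matrix in unitary coframes.

Independently, Bryant [B] computed the Euler–Lagrange equations of a two-parameter family of functionals containing Ψ. He treated the case in which N has *real type*, meaning that N is a complex multiple of a Hermitian matrix. This includes indefinite signature and leads to nearly pseudo-Kähler structures [B, Proposition 8].

Both results assume that N lies in a 10-dimensional subset of the 18-dimensional real space of possible values, and their proofs are local. Later work includes new nearly Kähler manifolds [FH], the classification of highly symmetric structures with nondegenerate 𝒩 [KW], and the stability theory of other functionals, defined on SU(3)-structures [S]. I know of no earlier rigidity theorem for critical points of Ψ that does not assume real type.

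### New results

**Theorem A.** *Let (M,J) be a closed connected almost complex 6-manifold with $g_J\ge0$. Then J is critical for Ψ if and only if either Ψ(J) = 0 or J is nearly Kähler. In the second case 𝒩 is nowhere degenerate, and $g_J$ is the nearly Kähler metric, normalized by $\mathrm{Ric}=5g_J$.*

Thus skew torsion and nondegeneracy become conclusions. The condition $g_J>0$ is open in the C¹ topology and holds for every nearly Kähler structure.

**Corollary B.** *Let M be closed and connected.*

1. *The nearly Kähler structures form an open and closed subset, in the C¹ topology, of the set of critical points with Ψ > 0. A smooth path of critical points that contains one nearly Kähler structure consists entirely of nearly Kähler structures.*
2. *Suppose J admits a Hermitian connection with totally skew torsion, with no nondegeneracy assumption. Then J is critical if and only if it is integrable or nearly Kähler.*

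**Theorem C.** *Let J be critical on a connected 6-manifold, and suppose $g_J$ is a complete Riemannian metric. Then either J is nearly Kähler and M is compact, or the balls about any fixed point satisfy*

$$\int_{B_R}\Phi\ \ge\ c\,e^{4\sqrt2\,R}$$

*for some c > 0 and all large R.*

**Theorem D.**

1. *For every cocompact lattice Γ ⊂ SL(2,ℂ), the manifold Γ\SL(2,ℂ) carries a critical J whose Nijenhuis tensor is nowhere degenerate and nowhere of real type.*
2. *An open 6-ball carries critical structures with $g_J>0$ that are nowhere of real type.*

So the inequality in Theorem A cannot be dropped, even if nearly pseudo-Kähler structures are allowed in the conclusion. Also, unlike the earlier results, Theorem A has no local proof.

The proof of Theorem A has three parts. Where det N ≠ 0, the Euler–Lagrange equation reduces to $\bar\partial\sigma=0$ for a complex (1,1)-form σ. Next, the 6-form $-i\,d\sigma\wedge d\bar\sigma$ extends to an exact form on M, and a computation modelled on the Hodge–Riemann relations shows that it is a sum of squares when $g_J\ge0$. Finally, pseudoholomorphic discs are used to exclude zeros of det N.

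We use the standard description of nearly Kähler 6-manifolds ([G], [H]; see also [V], [FH]). A connected almost Hermitian 6-manifold is strictly nearly Kähler if and only if, after a constant rescaling, its fundamental form ω and some (3,0)-form ψ satisfy

$$\tfrac i8\psi\wedge\bar\psi=\tfrac16\omega^3,\qquad d\omega=3\operatorname{Im}\psi,\qquad d\psi=2\omega^2. \tag{1}$$

The metric then has Ric = 5g.

## 2. Linear algebra

Put $E_j=\frac i2\theta^j\wedge\bar\theta^j$, so that $\Phi=|\det N|^2E_1\wedge E_2\wedge E_3$. Let C be the cofactor matrix of N; thus $C=(\det N)N^{-t}$ when N is invertible. Set

$$\tau=\tfrac i2\sum_{j,k}C_{jk}\,\theta^j\wedge\bar\theta^k,\qquad h=\tfrac13\operatorname{tr}(\bar CN).$$

Under a change of coframe θ′ = Aθ with δ = det A, we have

$$N'=\bar\delta^{-1}ANA^*,\qquad \det N'=\delta\bar\delta^{-2}\det N,\qquad C'=(\delta/\bar\delta)A^{-t}C\bar A^{-1}. \tag{2}$$

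Hence $\tau'=(\delta/\bar\delta)\tau$ and h′ = h/δ. Therefore

$$\Theta=\tau\wedge\bar\tau,\qquad \Upsilon=h\,\theta^{123}$$

are smooth forms defined on all of M. The form Υ is Bryant's ψ(J). Write

$$U=\{\det N\ne0\},\qquad Z=M\setminus U .$$

Let $X_1,X_2,X_3$ be the real vectors with $\theta^i(X_j)=\delta^i_j$. If θ(Y) = y, then

$$\theta^i(\mathcal N_{X_1}Y)=4(N_{i3}\bar y_2-N_{i2}\bar y_3).$$

Taking the real trace of the square of this map gives

$$g_J(X_1,X_1)=\operatorname{Re}(N_{22}\bar N_{33})-\tfrac12\big(|N_{23}|^2+|N_{32}|^2\big), \tag{3}$$

and cyclically. If N = diag(n₁,n₂,n₃), the same computation for a general vector gives

$$g_J=\operatorname{Re}(n_2\bar n_3)|\theta^1|^2+\operatorname{Re}(n_3\bar n_1)|\theta^2|^2+\operatorname{Re}(n_1\bar n_2)|\theta^3|^2. \tag{4}$$

The normal form in the next lemma appears in [B] for $g_J>0$.

**Lemma 1.** *Suppose $g_J\ge0$ at a point x.*

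*(a) If x ∈ Z, then Θ and Υ vanish at x.*

*(b) If x ∈ U, there is a coframe at x in which*

$$N=\operatorname{diag}(e^{i\lambda_1},e^{i\lambda_2},e^{i\lambda_3}),\qquad \sum_j\lambda_j=0,\qquad |\lambda_j-\lambda_k|\le\frac\pi2. \tag{5}$$

*Proof.* Suppose that $vNv^*=0$ for a nonzero row vector v. By (2), we may choose the coframe so that N₃₃ = 0. Formula (3) for X₁ and X₂ then forces the whole third row and third column of N to vanish.

If x ∈ Z, such a v exists. In the resulting coframe only the entry C₃₃ of C can be nonzero. So τ is a multiple of E₃, and h = 0. This proves (a).

If x ∈ U, no such v exists. The numerical range $\{vNv^*:|v|=1\}$ is compact, and it is convex by the Toeplitz–Hausdorff theorem. Since it misses 0, some multiple $e^{i\alpha}N$ equals H₁ + iH₂ with H₁, H₂ Hermitian and H₁ > 0. These two matrices are simultaneously diagonalizable by congruence, so we may take N = diag(n₁,n₂,n₃).

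The further change

$$A=\operatorname{diag}(|n_2n_3|^{1/2},|n_3n_1|^{1/2},|n_1n_2|^{1/2})$$

makes every $|n_j|=1$. By (4), the angles between the $n_j$ are at most π/2, so they have arguments $\lambda_j$ differing pairwise by at most π/2. Finally, $A=\operatorname{diag}(e^{i\alpha},1,1)$ adds α to every $\lambda_j$, so their sum can be made zero. ∎

We call a coframe satisfying (5) *normal*, and put

$$\mu_1=\lambda_2-\lambda_3,\qquad \mu_2=\lambda_3-\lambda_1,\qquad \mu_3=\lambda_1-\lambda_2.$$

Then $g_J=\sum_k\cos\mu_k\,|\theta^k|^2$. The possible triples λ fill a hexagon, and Verbitsky's hypothesis corresponds to its centre.

## 3. The Euler–Lagrange equation

By (2), near each point of U there are coframes with det N ≡ 1. Call them *unimodular*. In such a coframe write

$$\psi=\theta^{123},\qquad \sigma=\tau .$$

A change between unimodular coframes has δ³ = 1, so δ is locally constant. It replaces (ψ,σ) by (δψ,δ²σ). Also σ³ = 6Φ, so the complex (1,1)-form σ is nondegenerate.

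The cofactor matrix of C is N, which gives

$$2\sigma^2=\sum_{i,j}N_{ij}\,\hat\theta^i\wedge\overline{\hat\theta^j}.$$

This is the (2,2)-part of $d\psi=\sum_i d\theta^i\wedge\hat\theta^i$. Hence

$$d\psi=a\wedge\psi+2\sigma^2 \tag{6}$$

for a (0,1)-form a. Write ∂ and $\bar\partial$ for the components of d of bidegrees (1,0) and (0,1). The (2,3)-part of d²ψ = 0 is

$$2\sigma\wedge\bar\partial\sigma=a\wedge\sigma^2. \tag{7}$$

The Euler–Lagrange equation was computed in [B] and [V]. We derive the form that we need.

**Lemma 2.** *The structure J is critical on U if and only if $\bar\partial\sigma=0$. In that case dψ = 2σ² and σ∧∂σ = 0.*

*Proof.* By a partition of unity, it suffices to consider variations supported in the domain of a unimodular coframe. Such a variation has coframes $\theta_t=\theta+S_t\bar\theta$ with S₀ = 0. A dot denotes the derivative at t = 0.

The form $\beta=(\theta_t^{123})^{\boldsymbol\cdot}$ is an arbitrary compactly supported (2,1)-form. By type, $\theta_t^{123}\wedge\overline{\theta_t^{123}}$ has zero derivative. Differentiate the identity

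$$N_{ij}\,\overline{\theta^{123}}\wedge\theta^{123}=d\theta^i\wedge\bar\theta^j\wedge\theta^{123}.$$

Since the derivative of $\bar\theta^j$ has type (1,0), we obtain

$$\dot N_{ij}\,\bar\psi\wedge\psi=\bar\theta^j\wedge(d\dot\theta^i\wedge\psi+d\theta^i\wedge\beta).$$

From $\theta_t^i\wedge\theta_t^{123}=0$ we have $\dot\theta^i\wedge\psi+\theta^i\wedge\beta=0$. Applying d shows that the expression in parentheses equals $\theta^i\wedge d\beta+\dot\theta^i\wedge d\psi$.

Now substitute (6). We have $\bar\theta^j\wedge\dot\theta^i\wedge\sigma^2=0$ by type, and $\dot\theta^i\wedge a\wedge\psi=-\theta^i\wedge a\wedge\beta$. Thus

$$\dot N_{ij}\,\psi\wedge\bar\psi=\theta^i\wedge\bar\theta^j\wedge(d\beta-a\wedge\beta).$$

Since $\dot\Phi=2\operatorname{Re}\big(\sum C_{ij}\dot N_{ij}\big)\Phi$, it follows that

$$\dot\Psi=\tfrac12\operatorname{Re}\int\sigma\wedge(d\beta-a\wedge\beta)=-\tfrac12\operatorname{Re}\int(\bar\partial\sigma+a\wedge\sigma)\wedge\beta .$$

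So J is critical on U exactly when $\bar\partial\sigma=-a\wedge\sigma$.

If this equation holds, (7) gives 3a∧σ² = 0. As σ is nondegenerate, a = 0, and so $\bar\partial\sigma=0$. Conversely, $\bar\partial\sigma=0$ and (7) give a = 0, so J is critical. Finally, a = 0 gives dψ = 2σ² and d(σ²) = 0. The (3,2)-part of the last equation is σ∧∂σ = 0. ∎

If (1) holds, then N is the identity matrix in a unitary coframe with θ¹²³ = ψ. Hence $g_J$ is the nearly Kähler metric, σ = ω, and $\bar\partial\sigma=0$. This recovers the known fact that nearly Kähler structures are critical.

## 4. An exact sum of squares

Define a smooth exact 6-form on all of M by

$$D=d(i\,\partial\Theta).$$

**Proposition 3.** *Let J be critical, with $g_J\ge0$. At a point of U, in a normal coframe, there are complex numbers $u_k,w_k$ such that*

$$\partial\sigma=\sum_{\rm cyc}\Big[u_1\,\theta^1\wedge(e^{-i\lambda_2}E_2-e^{-i\lambda_3}E_3)+w_1\,\hat\theta^1\wedge\bar\theta^1\Big]. \tag{8}$$

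*In terms of these,*

$$i\,\partial\Theta=2\sum_{\rm cyc}u_1\sin\mu_1\;\theta^1\wedge E_2\wedge E_3, \tag{9}$$

*and D = ρΦ, where*

$$\rho=\sum_{k=1}^3\Big(8\sin^2\mu_k+4\cos\mu_k\,|u_k|^2+8|w_k|^2\Big). \tag{10}$$

*Every term in (10) is nonnegative.*

*Proof.* Extend the normal coframe to a unimodular one near the point; a constant change of any unimodular coframe does this. Put γ = ∂σ. At the point, $\sigma=\sum_je^{-i\lambda_j}E_j$.

The three forms $\hat\theta^k\wedge\bar\theta^k$ and the six forms $\theta^k\wedge E_l$ with l ≠ k are a basis of $\Lambda^{2,1}$. The first three have zero wedge product with σ. For the others,

$$\sigma\wedge\theta^1\wedge(bE_2+cE_3)=(be^{-i\lambda_3}+ce^{-i\lambda_2})\,\theta^1\wedge E_2\wedge E_3,$$

and cyclically. So σ∧γ = 0 gives (8).

Near the point, $\Theta=\sigma\wedge\bar\sigma$, and $\partial\bar\sigma=0$ by Lemma 2. A (1,1)-form has zero wedge product with forms of types (3,0) and (0,3). Therefore

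$$\partial\Theta=\bar\sigma\wedge\gamma=\bar\sigma\wedge d\sigma,\qquad D=-i\,d\sigma\wedge d\bar\sigma .$$

Substituting (8) in the first equation gives (9).

The (3,0)- and (0,3)-parts of dσ depend only on the values of σ and N at the point. We have $(dE_j)^{0,3}=\frac i2e^{i\lambda_j}\bar\psi$, and $(dE_j)^{3,0}$ is its conjugate. Thus

$$d\sigma=\tfrac{3i}2(\bar\psi-f\psi)+\gamma,\qquad f=\tfrac13\sum_je^{-2i\lambda_j}. \tag{11}$$

Since $i\psi\wedge\bar\psi=8\Phi$, it follows that

$$D=18(1-|f|^2)\Phi-i\,\gamma\wedge\bar\gamma .$$

Here $9|f|^2=3+2\sum_k\cos2\mu_k$, so $18(1-|f|^2)=8\sum_k\sin^2\mu_k$.

The six summands of (8) give no cross terms in $\gamma\wedge\bar\gamma$. For $\gamma=\hat\theta^1\wedge\bar\theta^1$, we have $-i\gamma\wedge\bar\gamma=8\Phi$. For $\gamma=\theta^1\wedge(bE_2+cE_3)$, we have

$$-i\gamma\wedge\bar\gamma=-4\operatorname{Re}(b\bar c)\,\Phi.$$

With $b=u_1e^{-i\lambda_2}$ and $c=-u_1e^{-i\lambda_3}$, this equals $4\cos\mu_1|u_1|^2\Phi$. Summing proves (10). ∎

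**Lemma 4.** *In Proposition 3, suppose that ρ ≡ 0 on U. Then N is the identity in every normal coframe, $g_J>0$ on U, and (ω,Υ) satisfies (1) on U.*

*Proof.* By (10) and $|\mu_k|\le\pi/2$, all $\mu_k$ vanish. Hence all $\lambda_k$, $u_k$ and $w_k$ vanish. In a normal coframe, therefore, σ = ω and ψ = Υ at the point in question.

For a smooth unimodular coframe, this gives (ψ,σ) = (δΥ,δ²ω) at every point, with δ³ = 1. By continuity δ is locally constant, and we may arrange δ = 1. Now (11) gives dω = 3 Im Υ, Lemma 2 gives dΥ = 2ω², and σ³ = 6Φ gives the normalization. ∎

## 5. Proof of Theorem A

If Ψ(J) = 0, then J minimizes Ψ and is critical. Nearly Kähler structures are critical by Section 3. Conversely, let J be critical with $g_J\ge0$ and U ≠ ∅.

**Step 1. The structure is nearly Kähler on U.**

For any smooth real function F, we have dF = 0 almost everywhere on {F = 0}, because {F = 0, dF ≠ 0} is a hypersurface. Applying this also to the first partial derivatives of F shows that its second partial derivatives vanish almost everywhere on {F = 0}.

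By Lemma 1(a), Θ vanishes on Z. Since D is obtained from Θ by a linear differential operator of order two, D = 0 almost everywhere on Z. Stokes' theorem now gives

$$0=\int_MD=\int_U\rho\,\Phi .$$

So ρ ≡ 0 on U, and Lemma 4 applies. It remains to show that Z is empty.

**Step 2. If Z ≠ ∅, some holomorphic disc meets Z in exactly one point.**

On U, the form dΥ = 2ω² has type (2,2), so $\bar\partial\Upsilon=0$ there. By Lemma 1(a), this equation also holds on the interior of Z. By continuity it holds on M. Moreover, the zero set of Υ is exactly Z.

Suppose Z ≠ ∅. Since M is connected, there is an open coordinate ball contained in U whose boundary contains a point x ∈ Z. By the theorem of Nijenhuis and Woolf [NW], there is a J-holomorphic disc through any point, tangent to any given vector. Choose such a disc φ with φ(0) = x, tangent to a vector pointing into the ball. It is smooth by elliptic regularity. It maps points arbitrarily near 0 into U.

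Fix a smooth coframe θ near x, and define a (0,1)-form a by $\bar\partial\theta^{123}=a\wedge\theta^{123}$. The equation $\bar\partial\Upsilon=0$ reads $\bar\partial h+ha=0$. Pulling it back to the disc gives

$$\partial_{\bar z}(h\circ\varphi)+b\,(h\circ\varphi)=0$$

with b smooth. Solve $\partial_{\bar z}\ell=b$ near 0. Then $e^{\ell}(h\circ\varphi)$ is holomorphic, vanishes at 0, and is not identically zero. After shrinking the disc,

$$h\circ\varphi=z^mk(z),\qquad m\ge1,$$

where k is smooth and nowhere zero. In particular, φ maps the punctured disc into U.

**Step 3. This contradicts the smoothness of N.**

At a point of U, write θ = Aθ₀ with θ₀ normal. By (2) and Lemma 4, we have h = 1/det A and $N=\bar h\,AA^*$. Thus

$$T:=\frac{\operatorname{tr}N}{\bar h}=\operatorname{tr}(AA^*)$$

is real. The inequality of arithmetic and geometric means gives

$$T\ge3|h|^{-2/3}. \tag{12}$$

The function $F=(\operatorname{tr}N\circ\varphi)/\bar k$ is smooth on the whole disc, and equals $\bar z^m\,(T\circ\varphi)$ away from 0. Hence $z^mF$ is real.

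Suppose the Taylor series of F at 0 had a lowest nonzero homogeneous term $F_l$ of degree l < m. Then $z^mF_l$ would be a nonzero real polynomial. But each of its monomials $z^r\bar z^s$ has r ≥ m > s, so it cannot equal its conjugate.

Therefore $F=O(|z|^m)$, and T∘φ is bounded near 0. This contradicts (12), since h(x) = 0.

So U = M, and Lemma 4 shows that $g_J$ is a nearly Kähler metric satisfying (1). ∎

**Proof of Corollary B.** (1) Let 𝒞 be the set of critical points with Ψ > 0. By Theorem A, the set of nearly Kähler structures equals both $\mathcal C\cap\{g_J>0\}$ and $\mathcal C\cap\{g_J\ge0\}$. Since $g_J$ depends continuously on the 1-jet of J, the first set is open in 𝒞 and the second is closed. Along a smooth path of critical points Ψ is constant, so a path that meets 𝒞 stays in 𝒞.

(2) By [FI], N = n·Id in a unitary coframe, for a function n. So $g_J\ge0$ by (4), and Theorem A applies. Here Ψ(J) = 0 means n ≡ 0, which is integrability by the Newlander–Nirenberg theorem. ∎

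## 6. Proof of Theorem C

The proof of Lemma 1 shows that $g_J$ is not positive definite at any point of Z. Hence U = M. If ρ ≡ 0, then J is nearly Kähler by Lemma 4, and M is compact by Myers' theorem. Suppose then that ρ is not identically zero.

Put Ξ = Re(i∂Θ), so that dΞ = ρΦ. For a real function χ, write $d\chi=\sum_k\operatorname{Re}(\bar b_k\theta^k)$ in a normal coframe. Then $|d\chi|^2=\sum_k|b_k|^2/\cos\mu_k$. By (9),

$$\Big|\frac{d\chi\wedge\Xi}{\Phi}\Big|\le2\sum_k|b_k|\,|u_k|\,|\sin\mu_k| .$$

Put $c_0=4\sqrt2$. We claim that

$$\Big|\frac{d\chi\wedge\Xi}{\Phi}\Big|\le\frac{|d\chi|\,\rho}{c_0},\qquad \Big|\frac{d\chi\wedge\Xi}{\Phi}\Big|\le|d\chi|\sqrt\rho . \tag{13}$$

The first bound follows from $|b_k|\le\sqrt{\cos\mu_k}\,|d\chi|$ and

$$8\sin^2\mu_k+4\cos\mu_k|u_k|^2\ge8\sqrt2\,\sqrt{\cos\mu_k}\,|u_k|\,|\sin\mu_k|.$$

The second follows from the Cauchy–Schwarz inequality and (10).

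Let r be the distance from a fixed point, and put $y(R)=\int_{B_R}\rho\,\Phi$. Choose R₀ with y(R₀) > 0. For R > R₀, put

$$q=e^{-c_0(R-R_0)},\qquad \chi=\big(\min\{1,e^{-c_0(r-R_0)}\}-q\big)_+ .$$

This function is Lipschitz, and it has compact support by completeness. Almost everywhere, $|d\chi|\le c_0(\chi+q)$ on the annulus $\mathcal A=B_R\setminus B_{R_0}$, and dχ = 0 elsewhere. Stokes' theorem and the first bound in (13) give

$$(1-q)y(R_0)+\int_{\mathcal A}\chi\rho\,\Phi\ \le\ \int_{\mathcal A}\chi\rho\,\Phi+q\big(y(R)-y(R_0)\big).$$

Hence $y(R)\ge y(R_0)e^{c_0(R-R_0)}$.

Now take instead χ = 1 on $B_R$, χ = 0 outside $B_{R+1}$, and |dχ| ≤ 1. The second bound in (13) gives

$$\int\chi^2\rho\,\Phi=-2\int\chi\,d\chi\wedge\Xi\le2\Big(\int\chi^2\rho\,\Phi\Big)^{1/2}\Big(\int|d\chi|^2\Phi\Big)^{1/2}.$$

So $y(R)\le4\int_{B_{R+1}}\Phi$. Together with the lower bound for y(R), this proves the theorem. ∎

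## 7. Proof of Theorem D

### A common ansatz

Write the left-invariant Maurer–Cartan form of G = SL(2,ℂ) as

$$\begin{pmatrix}-\zeta/4&v_+\\ v_-&\zeta/4\end{pmatrix},\qquad \zeta=\eta+i\kappa,$$

with η and κ real. Then $dv_\pm=\pm\frac12\zeta\wedge v_\pm$ and $d\zeta=4v_+\wedge v_-$.

For ξ = p + iq with S := sinh ξ ≠ 0, put K = coth ξ and

$$\theta^2=e^{\xi/2}v_++e^{-\xi/2}\bar v_-,\qquad \bar\theta^3=e^{-\xi/2}v_++e^{\xi/2}\bar v_- .$$

We allow ξ to be a function. Solving for $v_\pm$ and differentiating gives

$$\begin{aligned}
d\theta^2&=\tfrac i2\kappa\wedge\theta^2+\frac{d\xi+\eta}{2S}\wedge(\cosh\xi\;\theta^2-\bar\theta^3),\\
d\theta^3&=-\tfrac i2\kappa\wedge\theta^3+\frac{d\bar\xi-\eta}{2\bar S}\wedge(\cosh\bar\xi\;\theta^3-\bar\theta^2),\\
|S|^2d\eta&=\sinh p\,\big(\hat\theta^1+\overline{\hat\theta^1}\big)-2\sin q\,(E_2+E_3),\\
|S|^2d\kappa&=-i\cosh p\,\big(\hat\theta^1-\overline{\hat\theta^1}\big)+2\cos q\,(E_2-E_3).
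\end{aligned}\tag{14}$$

We complete the coframe by a form θ¹ with Im θ¹ = η. In the first example all coefficients are constant, and primes below mean zero. In the second, Re θ¹ = dt, the coefficients depend on t, and primes mean d/dt. In both examples

$$d\theta^1=m\,\hat\theta^1+n_1\overline{\hat\theta^1}+B(E_2+E_3),\qquad n_1\in i\mathbb R_{>0},\quad B\in i\mathbb R .$$

Put P = ξ′ + i, which will be nonzero. Then

$$d\xi+\eta=\tfrac12\big((P-2i)\theta^1+P\bar\theta^1\big),\qquad d\bar\xi-\eta=\tfrac12\big((\bar P+2i)\theta^1+\bar P\bar\theta^1\big).$$

It follows that N = diag(n₁,n₂,n₃), with

$$n_2=\frac P{4S},\qquad n_3=-\bar n_2 .$$

Thus det N = −n₁|n₂|² is nonzero and has constant argument. By (2), σ is a constant multiple of

$$\tau=c_1E_1+c_2E_2+c_3E_3,\qquad c_1=-|n_2|^2,\quad c_3=\bar c_2=n_1n_2 .$$

The structure equations give

$$\begin{aligned}
\bar\partial E_1&=\tfrac i2B\,\bar\theta^1\wedge(E_2+E_3)-\tfrac i2\bar m\,\theta^1\wedge\overline{\hat\theta^1},\\
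\bar\partial E_2&=\tfrac12\big(\operatorname{Re}(K\xi')+i\operatorname{Re}K\big)\bar\theta^1\wedge E_2+\tfrac i2n_2(1-2i/P)\,\theta^1\wedge\overline{\hat\theta^1},\\
\bar\partial E_3&=\tfrac12\big(\operatorname{Re}(K\xi')-i\operatorname{Re}K\big)\bar\theta^1\wedge E_3+\tfrac i2n_3(1+2i/\bar P)\,\theta^1\wedge\overline{\hat\theta^1}.
\end{aligned}$$

In $\bar\partial\tau$, the coefficients of $\bar\theta^1\wedge E_2$ and $\bar\theta^1\wedge E_3$ are complex conjugates. By Lemma 2, J is therefore critical exactly when

$$2+4\operatorname{Im}(1/P)=\bar m/n_1, \tag{15}$$

$$c_3'/c_3+\operatorname{Re}(K\xi')-i\operatorname{Re}K+iBn_3/n_1=0. \tag{16}$$

### The compact example

On G, take

$$q=\frac\pi2,\qquad \sinh p=\frac{\sqrt3}2,\qquad \theta^1=-\frac{\kappa}{\sqrt{21}}+i\eta .$$

This is a left-invariant coframe, so J descends to Γ\G. We have

$$S=\frac{i\sqrt7}2,\qquad K=\sqrt{\frac37},\qquad P=i,\qquad n_2=-n_3=\frac1{2\sqrt7}.$$

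From (14),

$$n_1=\frac{4i}{7\sqrt3},\qquad m=2n_1,\qquad B=-2\sqrt3\,n_1 .$$

Both sides of (15) equal −2. The left side of (16) is $-i\sqrt{3/7}+2\sqrt3\,i\,n_2=0$. So J is critical.

Since n₁/n₂ is not real, N is not a complex multiple of a Hermitian matrix. This proves part 1. By (4), $g_J=-|\theta^1|^2/28$ in this example.

### The local examples

Let Y ⊂ G be a small real hypersurface on which η and the real and imaginary parts of $v_\pm$ form a coframe. On (−ε,ε) × Y, take θ¹ = dt + iη and ξ = ξ(t), with p > 0. By (14),

$$m=n_1=\frac{i\sinh p}{|S|^2},\qquad B=-\frac{2i\sin q}{|S|^2}.$$

Equation (15) becomes Im(1/P) = −3/4. For (16), we compute

$$\frac{c_3'}{c_3}=p'\coth p+\frac{P'}P-K\xi'-2\operatorname{Re}(K\xi'),$$

$$\frac{iBn_3}{n_1}=\frac{\bar P}2\cdot\frac{i\sin q}{\bar S\sinh p}=\frac{\bar P}2(\bar K-\coth p).$$

Substituting ξ′ = P − i turns (16) into

$$P'/P=\tfrac12(3K-\coth p)P+2\operatorname{Im}K .$$

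With Q = 1/P, we thus have the ordinary differential system

$$\xi'=\frac1Q-i,\qquad Q'=\tfrac12(\coth p-3K)-2Q\operatorname{Im}K. \tag{17}$$

It preserves the constraint Im Q = −3/4, because

$$\big(\operatorname{Im}Q+\tfrac34\big)'=-2\operatorname{Im}K\,\big(\operatorname{Im}Q+\tfrac34\big).$$

Fix 0 < α < π/4, and solve (17) near t = 0 with

$$\xi(0)=1,\qquad Q(0)=-\tfrac34(\tan\alpha+i).$$

The resulting J satisfies (15) and (16), so it is critical.

We have $P(0)=\frac43i\cos\alpha\,e^{i\alpha}$. So at t = 0 the arguments of n₁, n₂, n₃ are π/2, π/2 + α and π/2 − α. By (4), $g_J>0$ there, and N is not of real type because α ≠ 0. Both properties persist for small |t|. Restricting to a ball proves part 2. ∎

**Remark.** Theorem A allows the phases of N to differ by up to π/2. The compact example has phases (0, −π/2, π/2), which differ by up to π. I do not know the largest angle between these two values for which rigidity holds.
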